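\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\Sy}{\mathsf S}
\newcommand{\p}{\mathsf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
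\newcommand{\bb}{\mathbf b}
\newcommand{\uf}{\mathfrak u}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\Co}{\mathrm C_0}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title[Limits of groupoid correspondences]{Existence and preservation of limits of groupoid correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'etale groupoid; groupoid correspondence; groupoid model; weighted bilimit; Ore condition; Cuntz--Pimsner algebra}

\begin{abstract}
We build an explicit model for any weighted diagram of \'etale groupoid correspondences. The weighted limit exists if and only if this model, a topological category, is a groupoid. In particular, all diagrams indexed by small bicategories have limits, although some weighted limits fail to exist. For a diagram indexed by a category, we obtain a description of the groupoid model that needs no Ore conditions. We then find the exact role of these conditions. The projective limit formula for the object space holds for all diagrams of a given shape if and only if both right Ore conditions hold. The \(\Cst\)-algebra of the groupoid model is the Cuntz--Pimsner algebra for all proper, locally compact diagrams of a given shape if and only if the first one holds. For a single diagram of finite sets, the last question is undecidable.
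\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the passage from a diagram of \'etale groupoid correspondences to a single groupoid. Higher-rank graphs, self-similar groups and complexes of groups are such diagrams, and the groupoid is meant to underlie their \(\Cst\)-algebras. We ask which limits exist in the bicategory~\(\Gr\) of groupoid correspondences, and for which shapes the groupoid \(\Cst\)-algebra construction preserves them.

Let \(F\colon\C\to\Gr\) be a diagram indexed by a small category. Meyer~\cite{M} defines actions of~\(F\) on spaces and calls a groupoid with the same actions a \emph{groupoid model}. He obtains it from a universal action, assumed to be given, and an abstractly presented inverse semigroup \cite[Proposition~5.12]{M}. He also proves that it is a bicategorical limit of~\(F\) \cite[Theorem~10.6]{M}. Ko and Meyer~\cite{KM} show nonconstructively that a universal action always exists, and that it is locally compact if \(F\) is proper and locally compact. Concrete descriptions are given in~\cite{M} for tight diagrams and under the two \emph{right Ore conditions}:
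\begin{enumerate}[label=\textup{(O\arabic*)}]
\item\label{O1} if \(g,h\in\C\) have the same range, then \(gk=hl\) for some \(k,l\in\C\);
\item\label{O2} if \(gh_1=gh_2\), then \(h_1k=h_2k\) for some \(k\in\C\).
\end{enumerate}
Under these conditions, the universal action is a projective limit of orbit spaces \cite[Theorem~8.7]{M}. For proper Ore diagrams, Albandik~\cite{A} identifies the \(\Cst\)-algebra of the model with the absolute Cuntz--Pimsner algebra; see also \cite{AM1} for spaces and~\cite{MRY} for Steinberg algebras. This identification fails for equaliser diagrams (see \cite{AM2} and \cite[Section~4.4]{M}).

\smallskip

We now describe our results. Section~\ref{sec:systems} introduces systems of correspondences, which encode diagrams of any bicategorical shape with any weight. In Sections \ref{sec:universal} and~\ref{sec:model}, we write down the universal action of a system and a topological category~\(\M\) with the same actions as the system. The objects of~\(\M\) are sets of zigzags, modelled on the configurations that Ara, Exel and Katsura~\cite{AEK} use for \((m,n)\)-dynamical systems. For an ordinary diagram, \(\M\) is the groupoid model. As an application, we give a criterion for effectiveness in an example of Exel, which is left open in \cite[Section~6]{M}.

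Section~\ref{sec:limits} sharpens Meyer's limit theorem to an equivalence: \emph{a weighted limit exists in~\(\Gr\) if and only if \(\M\) is a groupoid, and then it is~\(\M\)} (Theorem~\ref{the:limit}). Thus every diagram indexed by a small bicategory has a limit. One might hope that \(\Gr\) is complete, but this is false. Over an index category, all diagrams have a limit for a given weight exactly when the weight takes values in groupoids.

In Section~\ref{sec:Ore}, we prove that \emph{the projective limit formula holds for all \(\C\)-shaped diagrams if and only if \(\C\) satisfies \ref{O1} and~\ref{O2}} (Theorem~\ref{the:Ore}). Section~\ref{sec:Cstar} shows that the answer for \(\Cst\)-algebras is different: \emph{the \(\Cst\)-algebra of the groupoid model is the Cuntz--Pimsner algebra for all proper, locally compact \(\C\)-shaped diagrams if and only if \(\C\) satisfies~\ref{O1}} (Theorem~\ref{the:shapes}). This covers, for instance, the opposite of the category of finite sets and injections, which violates~\ref{O2}. Without~\ref{O1}, even the \(\mathrm K_0\)-groups differ for some regular diagram of discrete spaces. The proof describes the groupoid \(\Cst\)-algebra for every shape as a quotient by commutators, as Ara and Exel~\cite{AE} do for separated graphs. Finally, a theorem of Slofstra~\cite{S} implies that no algorithm decides the question for individual finite diagrams.

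Our results have two limitations. If the shape has noninvertible \(2\)-arrows, then our exact existence criterion involves the diagram and not just the weight. And we treat \(\Cst\)-algebras only for proper diagrams; see~\cite{M2} for a single correspondence that is not proper. The text of the recent preprint~\cite{LC} on locally compact groupoid models was not available to us. Its title and bibliography suggest a possible overlap with Sections \ref{sec:universal} and~\ref{sec:Cstar}, especially Theorem~\ref{the:tame}, and we claim no priority over it.

\section{Systems of groupoid correspondences}
\label{sec:systems}

We first fix notation, following \cite{AKM,M}. Then we introduce systems and the words that act on their actions.

Groupoids are \'etale and need not be Hausdorff or locally compact. A \emph{correspondence} \(\X\colon\HH\leftarrow\G\) is a space with commuting left \(\HH\)- and right \(\G\)-actions, such that \(s\colon\X\to\G^0\) is a local homeomorphism and the right action is \emph{basic}, that is, \((\xi,\gamma)\mapsto(\xi\gamma,\xi)\) is an embedding. Then the projection \(\p\colon\X\to\X/\G\) is a local homeomorphism. If \(\eta=\xi\gamma\), we write \(\gamma=\ip{\xi}{\eta}\). For a left \(\G\)-space~\(Y\), let \(\X\circ Y=(\X\times_{\G^0}Y)/\G\). This formula gives the composition in~\(\Gr\). The \(2\)-arrows of~\(\Gr\) are all continuous equivariant maps.

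A groupoid is \emph{locally compact} if its object space is locally compact and Hausdorff. A correspondence between such groupoids is \emph{locally compact} if \(\X/\G\) is Hausdorff. A correspondence is \emph{proper}, \emph{regular} or \emph{tight} if \(r_*\colon\X/\G\to\HH^0\) is proper, proper and surjective, or a homeomorphism, respectively.

A \emph{slice} is an open subset of~\(\X\) on which \(s\) and~\(\p\) are injective. Slices form a basis. Products \(U\cdot V\) and brackets \(\ip UV\) of slices are slices \cite[Section~5.1]{M}. By \cite[Lemma~5.1]{M}, a slice~\(U\) defines a homeomorphism
\begin{equation}\label{eq:slice}
U_*\colon y\mapsto[\xi,y],\qquad \xi\in U,\quad s(\xi)=r(y),
\end{equation}
from \(r^{-1}(s(U))\subseteq Y\) onto the preimage of \(\p(U)\) in \(\X\circ Y\).

\begin{definition}
A \emph{system}~\(\Sy\) consists of a directed graph, a groupoid~\(\G_i\) for each vertex, a correspondence \(\X_e\colon\G_{r(e)}\leftarrow\G_{s(e)}\) for each edge, a set of \emph{marked} edges, and a set of \emph{relations}. A relation is a \(2\)-arrow
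\[
\alpha\colon\X_{e_1}\circ\dots\circ\X_{e_m}\Rightarrow\X_{e'_1}\circ\dots\circ\X_{e'_n}
\]
for two parallel paths of positive length. Each vertex~\(i\) has a distinguished marked loop, which carries the identity correspondence~\(\G_i\). We put \(\G^0=\bigsqcup_i\G_i^0\) and \(Q_e=\X_e/\G_{s(e)}\).
\end{definition}

\begin{definition}
An \emph{action} of~\(\Sy\) is a space \(Y=\bigsqcup_iY_i\) with \(\G_i\)-actions on the clopen subsets~\(Y_i\) and equivariant continuous maps \(\X_e\circ Y_{s(e)}\to Y_{r(e)}\), \([\xi,y]\mapsto\xi y\), such that
\begin{enumerate}
\item marked edges act by homeomorphisms, and the distinguished loops by the given groupoid actions;
\item \(\xi_1\cdots\xi_my=\eta_1\cdots\eta_ny\) if \(\alpha[\xi_1,\dots,\xi_m]=[\eta_1,\dots,\eta_n]\) for a relation~\(\alpha\).
\end{enumerate}
A continuous map is \emph{equivariant} if it commutes with the anchor maps \(r\colon Y\to\G^0\) and with all~\(\xi\). For marked~\(e\), define the continuous map \(\varrho^e\colon Y_{r(e)}\to Q_e\) by \(\varrho^e(\xi y)=\p(\xi)\).
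\end{definition}

\begin{example}\label{exa:diagram}
Let \(F=(\G_x,\X_g,\mu_{g,h})\) be a diagram over a category~\(\C\) as in \cite[Proposition~3.1]{M}. Take the arrows of~\(\C\) as edges, mark all of them, let the identities be the distinguished loops, and let the maps \(\mu_{g,h}\colon\X_g\circ\X_h\cong\X_{gh}\) be the relations. The actions of this system are the \(F\)-actions of \cite[Definition~4.5]{M}.
\end{example}

A \emph{positive letter} is an element of \(\bigsqcup_e\X_e\). It is \emph{marked} if its edge is. A \emph{negative letter} is a symbol~\(\xi^*\) for a marked letter~\(\xi\), with \(r(\xi^*)=s(\xi)\) and \(s(\xi^*)=r(\xi)\). A \emph{word} is a composable string of letters, or an empty word~\(\emptyset_u\) with \(u\in\G^0\).

Words act on an action~\(Y\) by partial maps. Here \(\xi^*y\) is defined if \(y=\xi y'\) for some~\(y'\), that is, if \(\varrho^e(y)=\p(\xi)\). Then \(y'\) is unique and \(\xi^*y=y'\). The following pairs of words are called \emph{rules}:
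\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} \((1_u,\emptyset_u)\), and \((\lambda\mu,\lambda\cdot\mu)\) for positive letters of which at least one lies in a distinguished loop; here \(\lambda\cdot\mu\) is their product, a single letter;
\item\label{R2} \((\xi_1\dots\xi_m,\eta_1\dots\eta_n)\) if \(\alpha[\xi_1,\dots,\xi_m]=[\eta_1,\dots,\eta_n]\) for a relation~\(\alpha\);
\item\label{R3} \((\xi^*\xi,\emptyset_{s(\xi)})\) and \((\xi\xi^*,\emptyset_{r(\xi)})\) for marked~\(\xi\).
\end{enumerate}
If \((a,b)\) is a rule and \(ay\) is defined, then \(by\) is defined and equals~\(ay\).

A \emph{box} is a string \(\bw=U_1^{\epsilon_1}\dots U_n^{\epsilon_n}\) of slices with exponents \(\epsilon_j\in\{1,*\}\), where \(*\) is allowed only for marked edges. It \emph{contains} the words \(\xi_1^{\epsilon_1}\dots\xi_n^{\epsilon_n}\) with \(\xi_j\in U_j\). The empty box contains the empty words. At most one word of a box is defined at a given point of an action, because \(s\) and~\(\p\) are injective on slices. So \(\bw\) defines a partial map~\(\vartheta(\bw)\). It is continuous with open domain by~\eqref{eq:slice}.

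\begin{lemma}\label{lem:persist}
For each rule \((a,b)\), there are boxes \(\ba\ni a\) and \(\bb\ni b\) with the following property. If \(a'\in\ba\) and \(b'\in\bb\) are defined at the same point of some action, then \((a',b')\) is a rule.
\end{lemma}

\begin{proof}
For~\ref{R3}, take \(\ba=U^*U\) or \(UU^*\) for a slice \(U\ni\xi\). For \((1_u,\emptyset_u)\), take a unit slice. In the other cases, choose any boxes. A word in a box of positive letters is a continuous function of its source, defined on an open set. So the two sides of the equation that defines the rule give two local sections of the source map of a correspondence. They agree at~\(s(a)\), hence near~\(s(a)\). Shrink the rightmost slices accordingly.
\end{proof}

\section{The universal action}
\label{sec:universal}

A point of an action determines the set of words that are defined at it. We characterise these sets and show that they form the universal action.

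\begin{definition}
A \emph{configuration} at \(u\in\G^0\) is a set~\(\omega\) of words with source~\(u\) such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} \(\emptyset_u\in\omega\), and \(vw\in\omega\) implies \(w\in\omega\);
\item\label{C2} if \(w\in\omega\) and \(\lambda\) is a positive letter with \(s(\lambda)=r(w)\), then \(\lambda w\in\omega\), and also \(\lambda^*\lambda w\in\omega\) if \(\lambda\) is marked;
\item\label{C3} if \(w\in\omega\), \(e\) is marked and \(r(w)\in\G^0_{r(e)}\), then \(\{\xi\in\X_e:\xi^*w\in\omega\}\) is exactly one \(\G_{s(e)}\)-orbit;
\item\label{C4} if \((a,b)\) is a rule and \(aw\in\omega\), then \(vaw\in\omega\iff vbw\in\omega\) for all~\(v\).
\end{enumerate}
Put \(r(\omega)=u\). Let \(\Omega\) be the set of configurations, with the topology generated by the sets \(Z(\bw)=\{\omega:\omega\text{ contains a word of }\bw\}\). For \(w\in\omega\), put \(w\omega=\{v:vw\in\omega\}\). This is a configuration at~\(r(w)\).
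\end{definition}

\begin{theorem}\label{the:universal}
These formulas define an action of~\(\Sy\) on~\(\Omega\). For any action~\(Y\), the map \(y\mapsto\omega_y=\{w:wy\text{ is defined}\}\) is the unique equivariant map \(Y\to\Omega\).
\end{theorem}

\begin{proof}
By~\ref{C2}, \(\lambda\omega\) is defined whenever \(s(\lambda)=r(\omega)\). By~\ref{C4}, \(a\omega=b\omega\) if \((a,b)\) is a rule and \(a\in\omega\). So \ref{R1} and~\ref{R2} give the algebraic identities of an action.

Let \(\xi\in\X_e\) be marked. If \(\xi^*\in\omega\), then \(\xi\xi^*\in\omega\), so \(\omega=\xi(\xi^*\omega)\). If \(\omega=\xi\omega'\), then \(\xi^*\xi\in\omega'\), so \(\xi^*\in\omega\) and \(\xi^*\omega=\omega'\). Hence \(\X_e\circ\Omega_{s(e)}\to\Omega_{r(e)}\) is surjective by~\ref{C3}. If \(\xi\omega_1=\eta\omega_2\) with \(\xi,\eta\in\X_e\), then \(\eta=\xi\gamma\) by~\ref{C3}, and applying~\(\xi^*\) gives \(\omega_1=\gamma\omega_2\). So the map is also injective. Moreover, the words defined at~\(\omega\) are exactly its elements.

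We have \(r^{-1}(U)=Z(U)\) for open \(U\subseteq\G_i^0\), and \(\vartheta(\bw)^{-1}(Z(\bv))=Z(\bv\bw)\). Thus \(r\) is continuous, and each \(\vartheta(\bw)\) is continuous with open domain. On \(U\times_{\G^0}\Omega\cong Z(U)\), the multiplication is~\(\vartheta(U)\). So it is continuous. For a marked edge it is also open, because \(\vartheta(U^*)\) is inverse to~\(\vartheta(U)\). Hence \(\Omega\) is an action.

For any action~\(Y\), the sets~\(\omega_y\) satisfy \ref{C1}--\ref{C4}, and \(\omega_{wy}=w\omega_y\). The preimage of \(Z(\bw)\) is the domain of~\(\vartheta(\bw)\), which is open. So \(y\mapsto\omega_y\) is continuous and equivariant. An equivariant map \(\varphi\colon Y\to\Omega\) commutes with the maps~\(\varrho^e\). Therefore a letter is defined at~\(y\) if and only if it is defined at~\(\varphi(y)\), and then it commutes with~\(\varphi\). By induction on the length, the same words are defined at \(y\) and~\(\varphi(y)\). This says that \(\varphi(y)=\omega_y\).
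\end{proof}

For diagrams over a category, the next result is due to Ko and Meyer~\cite{KM}. Our ultrafilters replace their relative Stone--\v Cech compactification.

\begin{proposition}\label{pro:lc}
Let all \(\G_i\) be locally compact, and let all marked correspondences be proper and locally compact. Then \(\Omega\) is Hausdorff and \(r\colon\Omega\to\G^0\) is proper. So \(\Omega\) is locally compact.
\end{proposition}

\begin{proof}
Points with different anchors are separated by~\(r\). Let \(\omega\neq\omega'\) have the same anchor. A shortest word that lies in only one of them, say in~\(\omega\), has the form \(\xi^*w\) with \(w\in\omega\cap\omega'\). By~\ref{C3}, \(\eta^*w\in\omega'\) for some~\(\eta\) on the same edge with \(\p(\eta)\ne\p(\xi)\). Choose a box \(\bw\ni w\) and slices \(U\ni\xi\), \(V\ni\eta\) with \(\p(U)\cap\p(V)=\emptyset\). Then \(Z(U^*\bw)\) and \(Z(V^*\bw)\) separate the two points.

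Let \(Y\) be the discrete set of ultrafilters~\(\uf\) on~\(\Omega\) whose image in~\(\G^0\) converges, and let \(r(\uf)\) be the limit. If \(s(\lambda)=r(\uf)\), put \(\lambda\uf=\vartheta(U)_*\uf\) for any slice \(U\ni\lambda\). This does not depend on~\(U\), and \ref{R1} and~\ref{R2} hold by Lemma~\ref{lem:persist}. Let \(e\) be marked and \(\uf\in Y_{r(e)}\). The image \(\varrho^e_*\uf\) has a unique limit because \(r_*\) is proper and \(Q_e\) is Hausdorff. For \(\xi\in U\), the maps \(\vartheta(U)_*\) and \(\vartheta(U^*)_*\) are inverse bijections between the ultrafilters with anchor~\(s(\xi)\) and those for which this limit is~\(\p(\xi)\). So \(Y\) is an action.

If \(\omega_\uf\in Z(\bw)\), then \(Z(\bw)\in\uf\), by induction on the length of~\(\bw\). Thus \(\uf\) converges to~\(\omega_\uf\), which lies over~\(r(\uf)\). This is the ultrafilter criterion for properness.
\end{proof}

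\section{The model of a system}
\label{sec:model}

Unmarked edges need not act invertibly. So we must allow categories as models. An \emph{\'etale category} is a topological category whose source map is a local homeomorphism. Its actions are defined as for groupoids.

\begin{lemma}\label{lem:inverse}
An \'etale category in which all arrows are invertible is an \'etale groupoid.
\end{lemma}

\begin{proof}
Choose local sections \(\sigma,\tau\) of~\(s\) through an arrow~\(m\) and through~\(m^{-1}\). The section \(z\mapsto\tau(r\sigma(z))\cdot\sigma(z)\) agrees with the unit section at~\(s(m)\), hence nearby. So inversion equals \(\tau\circ r\) near~\(m\) and is continuous. Then \(r\) is a local homeomorphism as well.
\end{proof}

Let \(P=\{(w,\omega):w\in\omega\in\Omega\}\). This is a category with objects~\(\Omega\), where \((w,\omega)\) goes from \(\omega\) to~\(w\omega\) and composition is concatenation. Each box~\(\bw\) gives a section \(Z(\bw)\to P\) of the source map. Two such sections agree on the open set \(Z(\bw\cap\bw')\) if the boxes have the same edges and exponents, and nowhere otherwise. So there is a unique topology on~\(P\) for which they are all open embeddings. It makes \(P\) an \'etale category.

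A \emph{move} replaces \((vaw,\omega)\in P\) by \((vbw,\omega)\) for a rule \((a,b)\). Moves generate a congruence on~\(P\). The \emph{model}~\(\M\) of~\(\Sy\) is the quotient, with the quotient topology. We write \([w,\omega]\) for its arrows, and \(\Theta(\bw)\subseteq\M\) for the image of the section of a box~\(\bw\).

\begin{theorem}\label{the:model}
The model~\(\M\) is an \'etale category. For each space~\(Y\), there is a bijection between \(\M\)-actions and \(\Sy\)-actions on~\(Y\), and these bijections preserve equivariant maps. All arrows \([\xi,\omega]\) with marked~\(\xi\) are invertible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:persist}, two local sections of~\(P\) that differ by a move at a point do so near that point. So the congruence is open in \(P\times_\Omega P\). Therefore \(P\to\M\) and \(s\colon\M\to\Omega\) are local homeomorphisms, and the structure maps descend continuously. By~\ref{R3}, \([\xi^*,\xi\omega]\) is inverse to \([\xi,\omega]\).

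Given an \(\Sy\)-action, take the anchor map \(y\mapsto\omega_y\) and put \([w,\omega_y]y=wy\). This respects moves. It is continuous because \(\Theta(\bw)\) acts by~\(\vartheta(\bw)\).

Conversely, let \(\M\) act on~\(Y\) with anchor map \(\nu\colon Y\to\Omega\). Put \(\lambda y=[\lambda,\nu(y)]y\) for positive letters. This is continuous and satisfies \ref{R1} and~\ref{R2}. Let \(e\) be marked. Each \(y\in Y_{r(e)}\) equals \(\xi([\xi^*,\nu(y)]y)\) for any \(\xi\in\X_e\) with \(\xi^*\in\nu(y)\). If \(\xi y=\eta y'\) with \(\xi,\eta\in\X_e\), then applying~\(\nu\) gives \(\eta=\xi\gamma\) and \(\nu(y)=\gamma\nu(y')\). Cancelling the invertible arrow \([\xi,\nu(y)]\) gives \(y=\gamma y'\). So \(\X_e\circ Y_{s(e)}\to Y_{r(e)}\) is bijective. It is open because the action of \(\Theta(U^*)\) is a continuous inverse, with open domain, for the action of a slice~\(U\). Thus \(Y\) is an \(\Sy\)-action.

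The map~\(\nu\) is equivariant for this action, so \(\nu(y)=\omega_y\) by Theorem~\ref{the:universal}. Hence the two constructions are inverse to each other. An \(\Sy\)-equivariant map preserves~\(\omega_y\) and commutes with words, so it is \(\M\)-equivariant. The converse is clear.
\end{proof}

For a diagram~\(F\) over a category, \(\Lambda=\bigsqcup_g\X_g\) is a category that acts on~\(\Omega\). We may therefore form the transformation category \(\Lambda\ltimes\Omega\).

\begin{corollary}\label{cor:diagram}
The groupoid model of any diagram \(F\colon\C\to\Gr\) is~\(\M\). As an abstract groupoid, it is the groupoid completion of \(\Lambda\ltimes\Omega\). It is second countable if \(\C\) is countable and all~\(\X_g\) are second countable.
\end{corollary}

\begin{proof}
All edges in Example~\ref{exa:diagram} are marked, so Theorem~\ref{the:model} and Lemma~\ref{lem:inverse} give the first claim. The rules are the defining relations of the groupoid completion. For the last claim, it suffices to use boxes built from countable bases of slices.
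\end{proof}

We turn to Exel's example. Let \(\sigma_1,\dots,\sigma_n\) be local homeomorphisms of a second countable, locally compact Hausdorff space~\(X\). They define a tight diagram over the free monoid on \(n\) generators. Let \(\Gamma\) be the graph with vertex set~\(X\) and an edge \((j,x)\) from \(\sigma_j(x)\) to~\(x\) for all \(j\) and~\(x\).

\begin{corollary}
The groupoid model of this diagram is Hausdorff, and its arrows are the reduced edge paths in~\(\Gamma\). It is effective if and only if the points whose component in~\(\Gamma\) is a tree are dense in~\(X\).
\end{corollary}

\begin{proof}
The diagram has the same actions as the system with one marked edge for each generator and no relations. Here \(\Omega=X\), since \ref{C3} leaves no choice. The rules say that \(\M\) is the free groupoid on~\(\Gamma\). Since \(X\) is Hausdorff, \(P\) is Hausdorff and the reduced paths form an open subset of~\(P\). This subset maps homeomorphically onto~\(\M\). The isotropy group at~\(x\) is \(\pi_1(\Gamma,x)\). A second countable, locally compact, Hausdorff \'etale groupoid is effective if and only if the points with trivial isotropy are dense \cite[Proposition~3.6]{R}.
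\end{proof}

\section{Weighted limits}
\label{sec:limits}

In this section, \(\C\) is a small bicategory. Let \(F\colon\C\to\Gr\) and \(W\colon\C\to\mathrm{Cat}\) be homomorphisms; \(W\) is called the \emph{weight}. For a groupoid~\(\HH\), let \(\Cone(\HH)\) be the category of strong transformations \(W\Rightarrow\Gr(\HH,F-)\) and their modifications. A \emph{\(W\)-weighted limit} of~\(F\) is a groupoid~\(\mathcal L\) with an object of \(\Cone(\mathcal L)\) that induces equivalences \(\Gr(\HH,\mathcal L)\simeq\Cone(\HH)\) for all~\(\HH\) (see~\cite{St}). The limits in~\cite{M} are those where \(\C\) is a category and \(W\) is constant with value the one-arrow category.

We encode cones through a system. The idea of trading a weight for a set of marked arrows is well known; see~\cite{DDS}. Write \(\G_x=F(x)\), \(\X_g=F(g)\) and \(ga=W(g)(a)\). Let \(\kappa_{g,h,a}\colon g(ha)\to(gh)a\) and \(\kappa_{x,a}\colon a\to1_xa\) be the constraints of~\(W\).

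The vertices are the pairs \((x,a)\) with \(a\) an object of \(W(x)\), and \((x,a)\) carries~\(\G_x\). Besides the distinguished loops, there are two kinds of edges. An arrow \(\varphi\colon a\to b\) in \(W(x)\) gives an unmarked edge~\((\varphi)\) from \((x,a)\) to \((x,b)\), carrying~\(\G_x\). An arrow \(g\colon x\to x'\) and an object~\(a\) of \(W(x)\) give a marked edge \((g,a)\) from \((x,a)\) to \((x',ga)\), carrying~\(\X_g\). The relations are the following, with unit isomorphisms understood:
\begin{enumerate}
\item \((\psi)(\varphi)\Rightarrow(\psi\varphi)\), and \((\mathrm{id}_a)\Rightarrow\) the distinguished loop;
\item \((g,b)(\varphi)\Rightarrow(W(g)\varphi)(g,a)\);
\item \((W(\alpha)_a)(g,a)\Rightarrow(h,a)\), given by \(F(\alpha)\), for each \(2\)-arrow \(\alpha\colon g\Rightarrow h\);
\item \((\kappa_{g,h,a})(g,ha)(h,a)\Rightarrow(gh,a)\), given by \(\X_g\circ\X_h\cong\X_{gh}\);
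\item \((\kappa_{x,a})\Rightarrow(1_x,a)\), given by \(\G_x\cong\X_{1_x}\).
\end{enumerate}
Let \(\M\) be the model of this system.

\begin{lemma}\label{lem:cones}
The category \(\Cone(\HH)\) is isomorphic to the category of spaces with commuting left \(\M\)- and right \(\HH\)-actions, for which the \(\HH\)-action is basic and its anchor map is a local homeomorphism.
\end{lemma}

\begin{proof}
A cone consists of correspondences \(Y_{x,a}\colon\G_x\leftarrow\HH\), \(2\)-arrows \(Y_{x,a}\Rightarrow Y_{x,b}\) for \(\varphi\colon a\to b\), and invertible \(2\)-arrows \(\X_g\circ Y_{x,a}\Rightarrow Y_{x',ga}\). The relations~(1) express functoriality in~\(a\). The relations (2)--(5) are the axioms of a strong transformation: naturality in~\(a\), naturality in~\(g\), and compatibility with products and units. So a cone is an action of the system on \(Y=\bigsqcup Y_{x,a}\), together with a right \(\HH\)-action that commutes with positive letters and has the two stated properties. These properties hold for~\(Y\) if and only if they hold for each~\(Y_{x,a}\). Modifications are the maps that are equivariant for both actions.

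If positive letters commute with~\(\HH\), then so do negative ones, because \(y=\xi y'\) is equivalent to \(yh=\xi(y'h)\). Hence \(\omega_{yh}=\omega_y\), \(s(wy)=s(y)\) and \((wy)h=w(yh)\). So the \(\M\)-action from Theorem~\ref{the:model} commutes with~\(\HH\). The converse is immediate.
\end{proof}

The following fact is classical.

\begin{lemma}\label{lem:Boolean}
A small category~\(\mathcal K\) is a groupoid if and only if every monomorphism in \([\mathcal K,\Set]\) is the inclusion of a coproduct summand.
\end{lemma}

\begin{proof}
For a groupoid, complements of invariant subsets are invariant. Conversely, let \(m\) be an arrow with source~\(z\). The composites \(m'm\) form a subfunctor of \(\mathcal K(z,-)\). If \(1_z\) belonged to its complement, then so would \(m=m1_z\). So every arrow has a left inverse, and \(\mathcal K\) is a groupoid.
\end{proof}

\begin{theorem}\label{the:limit}
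For any small bicategory~\(\C\), weight~\(W\) and diagram~\(F\), the following are equivalent:
\begin{enumerate}
\item \(F\) has a \(W\)-weighted limit in~\(\Gr\);
\item every monomorphism in \(\Cone(\pt)\) is the inclusion of a coproduct summand;
\item every arrow of~\(\M\) is invertible.
\end{enumerate}
In this case, \(\M\) is the limit. It is locally compact if \(F\) is proper and locally compact.
\end{theorem}

\begin{proof}
A correspondence \(\mathcal L\leftarrow\pt\) is a discrete \(\mathcal L\)-space. Continuity of an action on a discrete space is automatic because source maps are local homeomorphisms. So \(\Gr(\pt,\mathcal L)=[\mathcal L,\Set]\). Likewise, \(\Cone(\pt)\cong[\M,\Set]\) by Lemma~\ref{lem:cones}. Now Lemma~\ref{lem:Boolean} gives (1)\(\Rightarrow\)(2)\(\Rightarrow\)(3).

Assume~(3). Then \(\M\) is an \'etale groupoid by Lemma~\ref{lem:inverse}, and Lemma~\ref{lem:cones} says that \(\Gr(\HH,\M)\cong\Cone(\HH)\). The identity correspondence of~\(\M\) gives a cone with components \(r^{-1}(\Omega_{x,a})\subseteq\M\). Composing it with \(Y\colon\M\leftarrow\HH\) gives the cone of~\(Y\), through the natural isomorphisms \([m,y]\mapsto my\). So \(\M\) is a limit. The last claim is Proposition~\ref{pro:lc}.
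\end{proof}

\begin{corollary}\label{cor:weights}
\leavevmode
\begin{enumerate}
\item Assume that each arrow in each \(W(x)\) is a composite of invertible arrows and arrows of the form \(W(\alpha)_a\). Then all \(W\)-weighted limits exist in~\(\Gr\). In particular, every diagram indexed by a small bicategory has a limit.
\item Assume that all \(2\)-arrows of~\(\C\) are invertible. Then all \(W\)-weighted limits exist in~\(\Gr\) if and only if every \(W(x)\) is a groupoid.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) It suffices to invert the arrows \([\lambda,\omega]\) for letters~\(\lambda\) on an edge~\((\varphi)\). By the relations~(1), this is possible if \(\varphi\) is invertible, and the property passes to composites. Let \(\varphi=W(\alpha)_a\) with \(\alpha\colon g\Rightarrow h\). Write \(\omega=\xi\omega'\) with \(\xi\) on the edge \((g,a)\). By the relation~(3), \([\lambda,\omega][\xi,\omega']=[\eta,\omega']\) for a letter~\(\eta\) on the edge \((h,a)\). Both \(\xi\) and~\(\eta\) are marked, so \([\lambda,\omega]\) is invertible.

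(2) Sufficiency follows from~(1). For necessity, fix an object~\(x\). A functor \(\varphi\colon\HH\to\G\) of discrete groupoids gives the tight correspondence \(\HH^0\times_{\varphi,r}\G\), which acts on \(\G\)-sets by pullback. Natural transformations give \(2\)-arrows. So the discrete groupoids \(F(y)=\C(y,x)\) form a diagram in~\(\Gr\). Its cones with summit~\(\pt\) are the strong transformations \(W\Rightarrow[\C(-,x),\Set]\). Exchanging the two variables turns them into strong transformations \(\C(-,x)\Rightarrow[W(-),\Set]\). The bicategorical Yoneda Lemma gives \(\Cone(\pt)\simeq[W(x),\Set]\). If the limit exists, then \(W(x)\) is a groupoid by Theorem~\ref{the:limit} and Lemma~\ref{lem:Boolean}.
\end{proof}

For instance, \(\Gr\) has inverters and equifiers by~(1). The equifier weight is not groupoid-valued, so the assumption in~(2) is needed. The power of~\(\pt\) by the category \(0\to1\) does not exist. So \(\Gr\) is not complete.

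\section{The Ore conditions and the universal action}
\label{sec:Ore}

From now on, \(\C\) is a small category, and a diagram~\(F\) is viewed as a system as in Example~\ref{exa:diagram}. The maps \(\pi_{g,k}\colon Q_{gk}\to Q_g\), \(\p(\xi\cdot\eta)\mapsto\p(\xi)\), satisfy \(\pi_{g,k}\varrho^{gk}=\varrho^g\). So the maps~\(\varrho^g\) combine to a map
\[
\varrho\colon\Omega\to\Pi=\bigsqcup_{x\in\C^0}\ \varprojlim_{r(g)=x}Q_g.
\]
By \cite[Theorem~8.7]{M}, \(\varrho\) is a homeomorphism if \ref{O1} and~\ref{O2} hold. We are going to separate the roles of the two conditions.

\begin{lemma}\label{lem:embedding}
If \(\C\) satisfies~\ref{O1}, then \(\varrho\) is an embedding.
\end{lemma}

\begin{proof}
Let \(\tau\) be the topology on~\(\Omega\) induced by~\(\varrho\), and let \(U\subseteq\X_g\) be a slice. The domains \(r^{-1}(s(U))\) and \((\varrho^g)^{-1}(\p(U))\) of \(\vartheta(U)\) and \(\vartheta(U^*)\) are \(\tau\)-open. By~\eqref{eq:slice}, \(U_*\) is a homeomorphism between open subsets of \(Q_k\) and \(\X_g\circ Q_k\cong Q_{gk}\). We have
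\[
\varrho^k\vartheta(U^*)=U_*^{-1}\varrho^{gk},\qquad
\varrho^h\vartheta(U)=\pi_{h,l}U_*\varrho^k\quad\text{if }hl=gk.
\]
By~\ref{O1}, the second formula applies to every~\(h\) with \(r(h)=r(g)\). So \(\vartheta(U)\) and \(\vartheta(U^*)\) are \(\tau\)-continuous, and hence all sets \(Z(\bw)\) are \(\tau\)-open.

Suppose \(\varrho(\omega)=\varrho(\omega')\). Then the same letters are defined at \(\omega\) and~\(\omega'\). By the formulas above, their images under such a letter again have the same value of~\(\varrho\). By induction, \(\omega\) and~\(\omega'\) contain the same words.
\end{proof}

Our counterexamples come from one construction. Fix \(x\in\C^0\). The category \(\C/x\) has as objects the set~\(\C^x\) of arrows~\(c\) with range~\(x\), and it has arrows \(h\colon ch\to c\). Let \(K\) be a functor from \(\C/x\) to compact Hausdorff spaces, with maps \(K_{c,h}\colon K_{ch}\to K_c\). Define spaces
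\[
\G_y=\bigsqcup_{c\in\C^x,\ s(c)=y}K_c,\qquad
\X_h=\{(c,z):c\in\C^x,\ s(c)=r(h),\ z\in K_{ch}\},
\]
both with the disjoint union topology. Put \(s(c,z)=z\in K_{ch}\), \(r(c,z)=K_{c,h}(z)\in K_c\) and \((c,z)\cdot(ch,z')=(c,z')\). This is a proper, locally compact diagram~\(F_K\) of spaces over~\(\C\). It is regular if all~\(K_{c,h}\) are surjective.

\begin{lemma}\label{lem:test}
The groupoid model of~\(F_K\) is the product of the pair groupoid on~\(\C^x\) and the space \(\varprojlim K\). Over \(c\in\C^x\), the map~\(\varrho\) is the restriction map \(\varprojlim K\to\varprojlim_hK_{ch}\).
\end{lemma}

\begin{proof}
An action consists of spaces~\(Y_c\) with maps \(r\colon Y_c\to K_c\), and homeomorphisms \(v_{c,h}\colon Y_{ch}\to Y_c\) with \(rv_{c,h}=K_{c,h}r\) and \(v_{c,h}v_{ch,k}=v_{c,hk}\). Identify each~\(Y_c\) with~\(Y_{1_x}\) through~\(v_{1_x,c}\). Then all~\(v_{c,h}\) become identities, and the maps~\(r\) become one map \(Y_{1_x}\to\varprojlim K\). These data are the same as an action of the stated groupoid. The formula for~\(\varrho\) follows from \(\varrho^h(y)=(c,r(v_{c,h}^{-1}y))\) for \(y\in Y_c\).
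\end{proof}

\begin{example}\label{exa:notO1}
Suppose that \ref{O1} fails for \(g_1,g_2\in\C^x\). Then \(g_1\C\) and \(g_2\C\) are disjoint. Let \(K_c=\{0,1\}\) for \(c\in g_1\C\cup g_2\C\), and let \(K_c\) be a point otherwise. All maps between two-point sets are identities. Then \(F_K\) is a regular diagram of discrete spaces and \(\varprojlim K=\{0,1\}^2\). Over \(c=g_1\), the map~\(\varrho\) is the first coordinate projection, which is not injective.
\end{example}

\begin{theorem}\label{the:Ore}
Let \(\C\) be a small category.
\begin{enumerate}
\item The map~\(\varrho\) is injective for all \(\C\)-shaped diagrams if and only if \(\C\) satisfies~\ref{O1}. Then it is always an embedding.
\item It is bijective for all \(\C\)-shaped diagrams if and only if \(\C\) satisfies \ref{O1} and~\ref{O2}. Then it is always a homeomorphism.
\end{enumerate}
In both statements, it suffices to test regular diagrams of locally compact spaces.
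\end{theorem}

\begin{proof}
Lemma~\ref{lem:embedding} and Example~\ref{exa:notO1} give~(1). In view of \cite[Theorem~8.7]{M}, it remains to assume that \ref{O1} holds and \ref{O2} fails, and to find a regular diagram for which \(\varrho\) is not surjective.

For parallel arrows of~\(\C\), write \(a\approx b\) if \(ak=bk\) for some~\(k\). By~\ref{O1}, this is an equivalence relation, and \(a\approx b\) is equivalent to \(al\approx bl\) for any composable~\(l\). It is preserved by left multiplication. By assumption, there are \(h_1\not\approx h_2\) and~\(g\) with \(gh_1=gh_2\). Call this product~\(c_0\) and let \(x=r(g)\). Define
\[
E_c=\{a\in\C:c_0a=c\}/{\approx},\qquad K_c=\{0,1\}^{E_c},\qquad (K_{c,h}z)(a)=z(ah).
\]
The maps \(E_c\to E_{ch}\) are injective, so all~\(K_{c,h}\) are surjective.

Any \((z_c)\in\varprojlim K\) satisfies \(z_c(a)=z_{c_0}(1)\) for all~\(c\) and all \(a\in E_c\). Now define \(z'_h\in K_{gh}\) for \(r(h)=s(g)\) by \(z'_h(a)=1\) if \(h_1a\approx h\), and \(z'_h(a)=0\) otherwise. Since \(z'_{hk}(ak)=z'_h(a)\), this is a point of \(\varprojlim_hK_{gh}\). It has \(z'_{h_1}(1)=1\) and \(z'_{h_2}(1)=0\). By Lemma~\ref{lem:test}, it is not in the image of~\(\varrho\).
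\end{proof}

\section{The \texorpdfstring{\(\Cst\)}{C*}-algebra of the groupoid model}
\label{sec:Cstar}

Throughout this section, \(F\) is a proper, locally compact diagram over a small category. Its groupoid model~\(\M\) is locally compact by Proposition~\ref{pro:lc}. We first compute \(\Cst(\M)\) for any shape. Then we find the shapes for which it is the Cuntz--Pimsner algebra.

\subsection{The comparison map}

We recall the constructions of \cite[Section~7]{AKM}. Let \(\mathfrak S(\X)\) be the span of the spaces \(\Cc(U)\) for slices \(U\subseteq\X\), with functions extended by zero. For \(f\in\Cc(U)\) and \(f'\in\Cc(V)\), the product \(f*f'\in\Cc(U\cdot V)\) and the inner product \(\ip f{f'}\in\Cc(\ip UV)\) are given by
\[
(f*f')(\xi\cdot\eta)=f(\xi)f'(\eta),\qquad
\ip f{f'}(\ip\xi\eta)=\overline{f(\xi)}f'(\eta).
\]
The algebra \(\Cst(\G)\) is the maximal \(\Cst\)-completion of \(\mathfrak S(\G)\). The Hilbert module completions \(\Cst(\X_g)\) form a product system over~\(\C\).

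For \(f,f'\in\Cc(U)\), view \(f\overline{f'}\) as a function on \(\p(U)\subseteq Q_g\). The rank-one operator \(|f\rangle\langle f'|\) multiplies by this function. Such functions span \(\Cc(Q_g)\), so \(\Co(Q_g)\) acts on \(\Cst(\X_g)\) by compact operators. Since \(r_*\) is proper, so do \(\Co(\G^0_{r(g)})\) and \(\Cst(\G_{r(g)})\).

The absolute \emph{Cuntz--Pimsner algebra}~\(\OO_F\) is the universal \(\Cst\)-algebra generated by linear maps \(T\colon\Cst(\X_g)\to\OO_F\) with the following properties. On the algebras \(\Cst(\G_x)\), they are \(^*\)-homomorphisms with orthogonal ranges. They satisfy \(T(f)T(f')=T(f*f')\) and \(T(f)^*T(f')=T(\ip f{f'})\). And the \(^*\)-homomorphism \(|f\rangle\langle f'|\mapsto T(f)T(f')^*\) on compact operators sends the left action of each \(a\in\Cst(\G_{r(g)})\) to~\(T(a)\). This algebra is the bicategorical limit of the product system (see~\cite{AM2}, where the opposite conventions make it a colimit).

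In particular, there are \(^*\)-homomorphisms \(\rho_g\colon\Co(Q_g)\to\OO_F\) with
\begin{equation}\label{eq:rho}
\rho_g(f\overline{f'})=T(f)T(f')^*,\qquad \rho_g(\varphi\circ r_*)=T(\varphi)
\end{equation}
for \(f,f'\in\Cc(U)\) and \(\varphi\in\Co(\G^0_{r(g)})\). Given the other relations, \eqref{eq:rho} is equivalent to the covariance condition, because \(\Co(\G_x^0)\) contains an approximate unit for \(\Cst(\G_x)\).

Let \(D\subseteq\OO_F\) be the smallest \(\Cst\)-subalgebra that contains \(T(\Co(\G^0))\) and is stable under
\begin{equation}\label{eq:stable}
d\mapsto T(f)^*dT(f'),\qquad d\mapsto T(f)dT(f')^*
\end{equation}
whenever \(f,f'\in\Cc(U)\) for a common slice~\(U\). It contains the ranges of all~\(\rho_g\). A \emph{monomial} for a box \(\bw=U_1^{\epsilon_1}\dots U_n^{\epsilon_n}\) is a product \(T(f_1)^{\epsilon_1}\cdots T(f_n)^{\epsilon_n}\) with \(f_j\in\Cc(U_j)\).

\begin{lemma}\label{lem:q}
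There is a surjective \(^*\)-homomorphism \(q\colon\OO_F\to\Cst(\M)\) that sends \(T(f)\), for \(f\in\Cc(U)\), to the function \([\xi,\omega]\mapsto f(\xi)\) on~\(\Theta(U)\). It maps \(D\) onto \(\Co(\Omega)\). For a nonempty box~\(\bw\), the space \(\Cc(\Theta(\bw))\) is spanned by the elements \(q(md)\), where \(m\) is a monomial for~\(\bw\) and \(d\in D\).
\end{lemma}

\begin{proof}
For \(f\in\mathfrak S(\X_g)\), let \(t(f)\) be the function on~\(\M\) whose value at an arrow with source~\(\omega\) is the sum of \(f(\xi)\) over all \(\xi\in\X_g\) for which \([\xi,\omega]\) is that arrow. This is linear in~\(f\). For \(f\in\Cc(U)\), it is the stated function, and it has compact support in~\(\Theta(U)\) because \(\Omega\to\G^0\) is proper.

We have \(t(f)t(f')=t(f*f')\). For \(\xi,\eta\in\X_g\), the product \([\xi,\omega]^{-1}[\eta,\omega']\) is defined exactly when \(\eta=\xi\gamma\) and \(\omega=\gamma\omega'\), and then it is \([\gamma,\omega']\). So \(t(f)^*t(f')=t(\ip f{f'})\). Thus \(t\) extends to the completions. For \(f,f'\in\Cc(U)\), the product \(t(f)t(f')^*\) is the function \((f\overline{f'})\circ\varrho^g\) on~\(\Omega\). This gives~\eqref{eq:rho}, so \(q\) exists.

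The operations~\eqref{eq:stable} preserve \(q^{-1}(\Co(\Omega))\), so \(q(D)\subseteq\Co(\Omega)\). If \(m\) is a monomial for~\(\bw\), then \(m^*m\in D\) and \(q(m)\in\Cc(\Theta(\bw))\). We may choose \(m\) so that \(q(m)\) is nonzero at a given point of~\(\Theta(\bw)\). The sets \(Z(\bw)\) generate a Hausdorff topology. So the functions \(q(m^*m)\) separate points and have no common zero. The Stone--Weierstrass Theorem gives \(q(D)=\Co(\Omega)\). A partition of unity now gives the last claim. The slices \(\Theta(\bw)\) cover~\(\M\), so \(q\) is surjective.
\end{proof}

Let \(J\) be the closed ideal in~\(\OO_F\) generated by the commutators of elements of~\(D\). It is annihilated by~\(q\). In the next two proofs, we work in \(\OO_F/J\) and keep the notation \(T\), \(\rho_g\), \(D\) and~\(q\). The action on characters below is the usual action of normalisers, as in~\cite{R}.

\begin{lemma}\label{lem:diagonal}
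In \(\OO_F/J\), the map \(q\colon D\to\Co(\Omega)\) is an isomorphism.
\end{lemma}

\begin{proof}
Now \(D\) is commutative. Let \(Y\) be its set of characters, with the discrete topology. We make \(Y\) an \(F\)-action. The algebra \(T(\Co(\G^0))\) contains an approximate unit for~\(\OO_F/J\). So each \(\chi\in Y\) restricts to evaluation at a point \(r(\chi)\in\G^0\). If \(r(\chi)\in\G^0_{r(g)}\), then \(\chi\circ\rho_g\) is nonzero by~\eqref{eq:rho}. So it is evaluation at a point \(\varrho^g(\chi)\in Q_g\).

Let \(U\subseteq\X_g\) be a slice and \(d\in D\) positive. The form \((f,f')\mapsto\chi(T(f)^*dT(f'))\) on \(\Cc(U)\) is positive and dominated by \(\|d\|\ip f{f'}(r(\chi))\). So it vanishes if \(r(\chi)\notin s(U)\). If \(r(\chi)=s(\xi)\) with \(\xi\in U\), it depends only on \(f(\xi)\) and~\(f'(\xi)\). Hence there is a functional~\(\xi\chi\) on~\(D\) with
\begin{equation}\label{eq:forward}
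\chi(T(f)^*dT(f'))=\overline{f(\xi)}f'(\xi)\,(\xi\chi)(d).
\end{equation}
It is unchanged when \(U\) shrinks, so it does not depend on~\(U\).

Fix \(f_0\in\Cc(U)\) with \(f_0(\xi)=1\) and put \(v=T(f_0)\). Then \(vv^*,v^*v\in D\) and \(\chi(v^*v)=1\). Therefore
\[
\chi(v^*dv)\chi(v^*d'v)=\chi(v^*dd'v\,v^*v)=\chi(v^*dd'v).
\]
So \(\xi\chi\) is multiplicative. The relations for~\(T\) give \(r(\xi\chi)=r(\xi)\), \(\varrho^g(\xi\chi)=\p(\xi)\) and \(\xi(\eta\chi)=(\xi\cdot\eta)\chi\), and units act trivially.

Conversely, if \(\varrho^g(\chi)=\p(\xi)\), then \(\chi(vv^*)=1\). The same computation shows that \(d\mapsto\chi(vdv^*)\) is a character, and its anchor is~\(s(\xi)\). This construction is inverse to multiplication by~\(\xi\), because \(vv^*\) and \(v^*v\) take the value~\(1\) on the respective characters. So \(\X_g\circ Y_{s(g)}\to Y_{r(g)}\) is bijective, and \(Y\) is an \(F\)-action.

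For \(\xi\in U\) and \(f,f'\in\Cc(U)\), formula~\eqref{eq:forward} with \(f_0\) on both sides gives
\begin{equation}\label{eq:backward}
(\xi\chi)(T(f)dT(f')^*)=f(\xi)\overline{f'(\xi)}\,\chi(d).
\end{equation}
A character not of the form \(\xi\chi\) with \(\xi\in U\) vanishes on all \(T(f)T(f)^*\), and hence on all \(T(f)dT(f')^*\).

The functionals \(d\mapsto q(d)(\omega)\) for \(\omega\in\Omega\) also satisfy \eqref{eq:forward}, \eqref{eq:backward} and the two vanishing statements. So the elements \(d\in D\) with \(\chi(d)=q(d)(\omega_\chi)\) for all \(\chi\in Y\) form a \(\Cst\)-subalgebra that is stable under~\eqref{eq:stable}. It contains \(T(\Co(\G^0))\), so it is~\(D\). Thus \(q\) is injective on~\(D\).
\end{proof}

\begin{theorem}\label{the:tame}
For any proper, locally compact diagram, \(q\) induces an isomorphism \(\OO_F/J\cong\Cst(\M)\).
\end{theorem}

\begin{proof}
For a nonempty box~\(\bw\), let \(N_\bw\) be the span of all products
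\[
d_0T(f_1)^{\epsilon_1}d_1\cdots T(f_n)^{\epsilon_n}d_n,\qquad f_j\in\Cc(U_j),\quad d_j\in D.
\]
For the empty box, let it be the preimage of \(\Cc(\Omega)\) in~\(D\). Then \(N_\bw^*N_\bw\subseteq D\). So \(q\) is isometric on~\(N_\bw\) by Lemma~\ref{lem:diagonal}. By Lemma~\ref{lem:q}, its image is \(\Cc(\Theta(\bw))\), where the norm is the supremum norm. Let \(L_\bw\colon\Cc(\Theta(\bw))\to N_\bw\) be the inverse. It also follows that, for nonempty~\(\bw\), the space \(N_\bw\) is already spanned by the products~\(md\) of Lemma~\ref{lem:q}.

We claim that \(L_\bw\) and~\(L_{\bw'}\) agree on functions supported near any given arrow of \(\Theta(\bw)\cap\Theta(\bw')\). Observe that \(L_{\bw'}\) extends~\(L_\bw\) if \(N_\bw\subseteq N_{\bw'}\). If the arrow is represented by the same word in both boxes, we compare both maps with \(L_{\bw\cap\bw'}\). So it suffices to treat one move, with boxes of our choice. A move replaces a part \(UV\) of a box by the slice \(U\cdot V\), or deletes a part that is a unit slice, \(U^*U\) or~\(UU^*\). In each case the space~\(N_\bw\) can only grow. Indeed, \(T(f)T(f')=T(f*f')\), and the monomials for the deleted parts lie in~\(D\). This proves the claim.

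Next we glue the maps~\(L_\bw\); compare \cite[Appendix~B]{BM}. Let \(\varphi_j\in\Cc(\Theta(\bw_j))\) for \(j=1,\dots,n\) have sum~\(0\). Fix \(\varepsilon>0\) and \(\omega\in\Omega\). If \(\omega\notin Z(\bw_j)\), then \(\varphi_j\) vanishes on all arrows with source near~\(\omega\). Group the other indices according to the arrow of \(\Theta(\bw_j)\) with source~\(\omega\). Within a group, the slices and the maps~\(L_{\bw_j}\) agree near that arrow, and the sum of the~\(\varphi_j\) vanishes at it. So for all \(\psi\ge0\) in \(\Cc(\Omega)\) supported close enough to~\(\omega\), we may write
\[
\sum_jL_{\bw_j}(\varphi_j*\psi)=\sum_jL_{\bw_j}(\theta_j),\qquad
\theta_j\in\Cc(\Theta(\bw_j)),\quad|\theta_j|\le\varepsilon\,\psi\circ s.
\]
Sum this over a finite partition of unity on the compact set \(\bigcup_js(\operatorname{supp}\varphi_j)\). We get \(\|\sum_jL_{\bw_j}(\varphi_j)\|\le n\varepsilon\). So this sum is~\(0\).

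Thus the maps~\(L_\bw\) combine to a linear map \(L\colon\mathfrak S(\M)\to\OO_F/J\). It is a \(^*\)-homomorphism because \(N_\bv N_\bw\subseteq N_{\bv\bw}\) and \(N_\bw^*=N_{\bw^*}\), where \(\bw^*\) is the reversed box with exchanged exponents. So \(L\) extends to \(\Cst(\M)\). Since \(Lq\) fixes the generators, \(q\) is injective on \(\OO_F/J\).
\end{proof}

\subsection{The shapes for which limits are preserved}

\begin{lemma}\label{lem:commutative}
If \(\C\) satisfies~\ref{O1}, then \(D\subseteq\OO_F\) is commutative.
\end{lemma}

\begin{proof}
Let \(D_g\) be the range of~\(\rho_g\). The slices \(U\cdot V\) with \(U\subseteq\X_g\) and \(V\subseteq\X_k\) cover~\(\X_{gk}\). Every function in \(\Cc(U\cdot V)\) is a product \(f*f_1\) with \(f\in\Cc(U)\) and \(f_1\in\Cc(V)\). Hence
\begin{equation}\label{eq:Dgk}
D_{gk}=\overline{\operatorname{span}}\,\{T(f)D_kT(f')^*:f,f'\in\Cc(U),\ U\subseteq\X_g\text{ a slice}\}.
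\end{equation}
Since \(D_k\) contains \(T(\Co(\G^0_{r(k)}))\) by~\eqref{eq:rho}, it follows that \(D_g\subseteq D_{gk}\). By~\ref{O1}, the commutative algebras~\(D_g\) with a fixed range \(r(g)\) form a directed family. Those with different ranges are orthogonal. So the closed span~\(D'\) of all~\(D_g\) is a commutative \(\Cst\)-algebra. It is stable under the second operation in~\eqref{eq:stable} by~\eqref{eq:Dgk}.

For the first operation, let \(U,U_1\subseteq\X_g\) be slices, \(f,f'\in\Cc(U)\), \(f_1,f_1'\in\Cc(U_1)\) and \(d\in D_k\). Then
\[
T(f)^*T(f_1)\,d\,T(f_1')^*T(f')=T(\ip f{f_1})\,d\,T(\ip{f'}{f_1'})^*.
\]
Both inner products are supported in the slice \(\ip U{U_1}\) of \(\G_{s(g)}\). So this element lies in~\(D_k\), by~\eqref{eq:Dgk} for an identity arrow. Thus \(T(f)^*D_{gk}T(f')\subseteq D_k\). By~\ref{O1}, each~\(D_h\) with \(r(h)=r(g)\) lies in some~\(D_{gk}\). So \(D'\) is stable under both operations, and \(D\subseteq D'\).
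\end{proof}

\begin{lemma}\label{lem:testCstar}
Let \(F_K\) be as in Section~\ref{sec:Ore}, with all~\(K_c\) finite. Let \(B_K\) be the colimit of the algebras \(\mathrm C(K_c)\) in the category of unital \(\Cst\)-algebras, where the zero algebra is allowed. Then
\[
\OO_{F_K}\cong\mathbb K(\ell^2\C^x)\otimes B_K,\qquad
\Cst(\M)\cong\mathbb K(\ell^2\C^x)\otimes\mathrm C(\varprojlim K).
\]
\end{lemma}

\begin{proof}
The second formula follows from Lemma~\ref{lem:test}. For the first, let \(e_c\) and~\(v_{c,h}\) be the images under~\(T\) of the characteristic functions of \(K_c\) and of \(\{c\}\times K_{ch}\subseteq\X_h\). The defining relations say that the algebras \(T(\mathrm C(K_c))\) are orthogonal and that
\[
v_{c,h}^*v_{c,h}=e_{ch},\quad v_{c,h}v_{c,h}^*=e_c,\quad v_{c,h}v_{ch,k}=v_{c,hk},\quad
v_{c,h}^*T(\varphi)v_{c,h}=T(\varphi\circ K_{c,h})
\]
for \(\varphi\in\mathrm C(K_c)\). Put \(v_c=v_{1_x,c}\). The elements \(v_c^*v_{c'}\) are matrix units, and \(v_{c,h}=v_c^*v_{ch}\). What remains of the relations is that the maps \(\varphi\mapsto v_cT(\varphi)v_c^*\) form a compatible family of unital \(^*\)-homomorphisms into the corner at~\(e_{1_x}\).
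\end{proof}

\begin{theorem}\label{the:shapes}
For a small category~\(\C\), the following are equivalent:
\begin{enumerate}
\item \(\C\) satisfies~\ref{O1};
\item \(q\colon\OO_F\to\Cst(\M)\) is an isomorphism for every proper, locally compact \(\C\)-shaped diagram;
\item \(\mathrm K_0(\OO_F)\) and \(\mathrm K_0(\Cst(\M))\) are isomorphic groups for every regular \(\C\)-shaped diagram of discrete spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{the:tame} and Lemma~\ref{lem:commutative} give (1)\(\Rightarrow\)(2), and (2)\(\Rightarrow\)(3) is clear. If \ref{O1} fails, take the diagram in Example~\ref{exa:notO1}. There \(B_K\) is the unital free product \(\mathbb C^2*\mathbb C^2\), whose \(\mathrm K_0\)-group is~\(\mathbb Z^3\) (see~\cite{Cu}). But \(\mathrm C(\varprojlim K)=\mathbb C^4\) has \(\mathrm K_0\)-group~\(\mathbb Z^4\). So (3) fails by Lemma~\ref{lem:testCstar}.
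\end{proof}

One would like to refine Theorem~\ref{the:shapes} to a test for individual diagrams. Our last result rules this out.

\begin{proposition}
No algorithm decides, for a diagram of finite sets over a finite category, whether \(q\) is an isomorphism.
\end{proposition}

\begin{proof}
Consider a finite system of equations \(\prod_{j\in V_i}z_j=\pm1\). An \emph{operator solution} consists of self-adjoint unitaries~\(z_j\) on a nonzero Hilbert space that satisfy the equations and commute whenever they occur in a common equation. The existence of an operator solution is undecidable by \cite{S} and~\cite{CLS}.

Let \(\C\) be the partially ordered set that consists of the equations, the variables and a top element~\(x\), with each equation below its variables. Let \(K\) assign a point to~\(x\), the set \(\{\pm1\}\) to each variable, and the set of solutions in \(\{\pm1\}^{V_i}\) to the \(i\)th equation. The maps are the coordinate projections. Then \(\varprojlim K\) is the set of scalar solutions, and \(B_K\ne0\) if and only if there is an operator solution.

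Whether a scalar solution exists is decidable, and a scalar solution is an operator solution. If there is none, then \(\Cst(\M)=0\) by Lemma~\ref{lem:testCstar}. In that case \(q\) is an isomorphism exactly when there is no operator solution. So an algorithm as in the statement would decide the existence of operator solutions.
\end{proof}

Mermin's magic square~\cite{Me} has an operator solution and no scalar one. It gives a regular diagram of finite sets whose groupoid model is empty, although its Cuntz--Pimsner algebra is nonzero.

\end{document}
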